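\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{qs}[thm]{Question}
\theoremstyle{definition}
\newtheorem{os}[thm]{Remark}

\def\AA{{\mathbb A}}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\O{{\mathcal O}}
\def\V{{\mathcal V}}
\def\LL{{\mathcal L}}
\def\ara{\operatorname{ara}}
\def\cd{\operatorname{cd}}
\def\ecd{\operatorname{\acute{e}cd}}
\def\Spec{\operatorname{Spec}}
\def\GL{\operatorname{GL}}

\begin{document}

\title{On the Homogeneous Arithmetical Rank of Projective Sets with a Linear Hyperplane Section}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $X\subseteq\PP^N$ be a closed set that meets a hyperplane $H$ exactly in a linear space of codimension two, and is not contained in $H$. We prove that $X$ can be defined set-theoretically by as many forms as there are equations defining the affine set $X\setminus H$. In particular, the arithmetical rank and the homogeneous arithmetical rank of $X$ agree. This gives, in every characteristic, intersections of two surfaces in $\PP^3$ that consist of a line and a smooth curve of arbitrary moduli and arbitrarily large degree. We also show that an intersection of two surfaces remains one when a line, a conic or a twisted cubic is attached to it. Finally, we observe that Lyubeznik's conjectured inequality between \'etale and coherent cohomological dimension fails over $\CC$, by an arbitrarily large amount.
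\end{abstract}

\section{Introduction}

Equations for an affine variety can be homogenized, but the resulting forms usually have extra common zeros at infinity. Little control over these zeros is available, and much less is known about the number of defining equations in projective space than in affine space. We recall some of the work on both sides.
\begin{enumerate}
\item Locally complete intersection curves in $\AA^3$ are set-theoretic complete intersections, by Ferrand and Szpiro \cite{Fe,Sz}. Boraty\'nski \cite{Bo} and Mohan Kumar \cite{MK} extended this to $\AA^N$. Lyubeznik \cite{Ly2} proved that $N-1$ equations suffice for every locally complete intersection of constant positive dimension in $\AA^N$.
\item In $\PP^N$, the general bound is $N$ forms. It is due to Kneser \cite{Kn} for space curves, and to Eisenbud and Evans \cite{EE} in general. Varbaro \cite{Va}, extending work of Singh and Walther \cite{SW}, lowered it for certain Segre products.
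\item For curves in $\PP^3$, two forms have been found in special families: see Hartshorne \cite{Ha2} in positive characteristic, and Robbiano and Valla \cite{RV} for arithmetically Cohen--Macaulay monomial curves. In characteristic $0$ there are strong restrictions on the surfaces that can occur; see Jaffe \cite{Ja} and the recent paper \cite{Dj}.
\end{enumerate}
Two general problems, both recalled in \cite{Va}, lie behind these results (see also \cite{Ly1}).

\medskip
\emph{If the cone over $X\subseteq\PP^N$ is defined by $r$ polynomials, is $X$ defined by $r$ forms? Is every connected closed subset of $\PP^N$ of positive dimension defined by $N-1$ forms?}
\medskip

We do not settle either problem in general. In particular, we do not decide whether every irreducible curve in $\PP^3_\CC$ is the intersection of two surfaces. What we prove is that the affine and the projective problem have the same answer when the part at infinity is linear of codimension two.

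More precisely, let $\Lambda\subseteq H\subseteq\PP^N$ be linear spaces of codimensions $2$ and $1$, and let $X\neq\Lambda$ be a closed set with $X\cap H=\Lambda$. Theorem \ref{main} states that
\[ \ara_h(X)=\ara(X)=\ara(X\setminus H). \]
No assumption is made on the singularities of $X$, on the dimensions of its other components, or on the characteristic. The proof uses the Quillen--Suslin theorem in the manner of \cite{Bo,MK}. The further ingredient is an approximation lemma for unimodular rows (Lemma \ref{approx}), which lets us prescribe the form of highest degree of one of the affine equations.

The other results of the paper are the following.
\begin{enumerate}
\item If $X$ is as above and $X\setminus H$ is locally a complete intersection of constant positive dimension, then $X$ is defined by $N-1$ forms (Corollary \ref{lci}).
\item Every smooth projective curve has embeddings in $\PP^3$, of every large degree, in which it becomes the intersection of two surfaces after adding a single line. These unions are not arithmetically Cohen--Macaulay (Corollary \ref{everycurve}).
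\item The union of an intersection of two surfaces with a line, a conic or a twisted cubic that meets it is again an intersection of two surfaces (Theorem \ref{attach}).
\item Lyubeznik conjectured in \cite{Ly3} that $\ecd(U)\geq\dim U+\cd(U)$ for every scheme $U$ of finite type over a separably closed field. This fails in positive characteristic \cite{KW}, and it holds over $\CC$ for complements of smooth subvarieties of $\PP^N$ \cite{Va}. We note that a classical construction of Serre refutes the general statement over $\CC$ (Theorem \ref{stein}).
\end{enumerate}

\section{Preliminaries and lower bounds}

Throughout, $k$ is an algebraically closed field. For a closed set $Y\subseteq\AA^N$, we write $\ara(Y)$ for the least number of polynomials with common zero set $Y$. For a closed set $X\subseteq\PP^N$, we write $\ara(X)$ for the arithmetical rank of its affine cone, and $\ara_h(X)$ for the least number of forms with common zero set $X$. Setting a coordinate equal to $1$ shows that
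\begin{equation}\label{easy}
\ara(X\setminus H)\leq\ara(X)\leq\ara_h(X)
\end{equation}
for every hyperplane $H$. Intersections and unions are always set-theoretic.

\subsection{Unimodular rows}

A row or column over a ring is \emph{unimodular} if its entries generate the unit ideal. We use two classical theorems.

\begin{thm}[Quillen \cite{Qu}, Suslin \cite{Su1}]\label{QS}
Finitely generated projective modules over a polynomial ring over a field are free. In particular, a unimodular row over such a ring is the first row of an invertible matrix.
\end{thm}

\begin{thm}[Suslin \cite{Su2}]\label{factorial}
If $(a_1,\dots,a_r)$ is unimodular over a commutative ring, then $(a_1^{(r-1)!},a_2,\dots,a_r)$ is the first row of an invertible matrix.
\end{thm}

\subsection{A comparison of the cohomological bounds}

For a variety $U$, let $\cd(U)$ be its cohomological dimension for quasi-coherent sheaves, and $\ecd(U)$ its cohomological dimension for torsion \'etale sheaves. If $U$ is covered by $r$ affine open sets, then
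\[ r\geq\cd(U)+1 \qquad\text{and}\qquad r\geq\ecd(U)-\dim U+1 . \]
These are the usual lower bounds for the number of equations of the complement of $U$. Lyubeznik's conjecture says that the second is never weaker than the first.

The varieties below are built from Serre's example of a Stein variety that is not affine \cite[Chapter VI, \S3]{Ha1}. Quasi-affine varieties of this kind were considered by Neeman \cite{Ne}. Our only contribution is to compare their two cohomological dimensions. The result is not used in Section \ref{upper}.

\begin{thm}\label{stein}
For every $g\geq1$ there is a smooth quasi-affine variety $U$ over $\CC$ with $\cd(U)=g$ and $\ecd(U)\leq\dim U$.
\end{thm}

\begin{proof}
Let $B$ be an abelian variety of dimension $g$, let $\LL$ be an ample line bundle on $B$, and let $\pi:B^\natural\to B$ be the universal vector extension. Recall that $B^\natural$ is a torsor over $B$ under a vector group of dimension $g$, and that it is analytically isomorphic to $(\CC^*)^{2g}$. Let $B^*$ be the complement of the zero section in $\LL$, which is a quasi-affine variety, and set $U=B^\natural\times_BB^*$. Then $U$ is smooth. It is affine over $B^*$, hence quasi-affine.

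The morphism $U\to B$ is affine, so $\cd(U)\leq g$. The sheaf $\pi_*\O_{B^\natural}$ is an increasing union of vector bundles whose successive quotients are trivial bundles, starting with $\O_B$. The bundle $\LL^{-1}$ has nonzero cohomology exactly in degree $g$. Therefore $H^g(B,\LL^{-1})$ injects into $H^g(B,\LL^{-1}\otimes\pi_*\O_{B^\natural})$. The latter group is a direct summand of $H^g(U,\O_U)$, so $\cd(U)=g$.

The manifold $U^{an}$ is closed in the total space of $\pi^*(\LL\oplus\LL^{-1})$, a vector bundle over a Stein manifold. So $U^{an}$ is Stein. On a Stein manifold of dimension $n$, complex-constructible sheaves have no cohomology above degree $n$ \cite[Theorem 10.3.8]{KS}. By the comparison theorem \cite[XVI, 4.1]{SGA}, constructible \'etale sheaves on $U$ have no cohomology above degree $\dim U$. Every torsion sheaf is a filtered colimit of constructible ones, so $\ecd(U)\leq\dim U$.
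\end{proof}

\section{Upper bounds}\label{upper}

\subsection{Notation}

Let $N\geq2$, and let $x_0,x_1,y_1,\dots,y_{N-1}$ be coordinates on $\PP^N$. Set $H=\V_+(x_0)$ and $\Lambda=\V_+(x_0,x_1)$. We use the affine coordinates
\[ u=\frac{x_1}{x_0},\quad w_i=\frac{y_i}{x_0}\quad\text{on } x_0\neq0, \qquad\quad t=\frac{x_0}{x_1},\quad v_i=\frac{y_i}{x_1}\quad\text{on } x_1\neq0 . \]
Thus $t=1/u$ and $v=w/u$. Both $k[u,w]$ and $k[t,v]$ are subrings of
\[ A=k[t,t^{-1},v]. \]
Let $\O_0=k[t]_{(t)}$ and $\O_\infty=k[u]_{(u)}$.

A polynomial $p\in k[u,w]$ is called \emph{monic at infinity}, of degree $d$, if
\[ p=c\,u^d+(\text{terms of total degree less than } d),\qquad c\in k^*. \]
Since $u^iw^\beta=t^{-i-|\beta|}v^\beta$, this is equivalent to
\begin{equation}\label{monic}
t^dp\in k^*+t\,\O_0[v].
\end{equation}
If $d>0$, the homogenization of such a polynomial defines a hypersurface that meets $H$ exactly in $\Lambda$. Our goal is to find affine equations one of which is monic at infinity.

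\subsection{The defining equations}

We first solve the problem with coefficients in the larger ring $A$. The patching argument is the one of \cite{Bo}.

\begin{lem}\label{patch}
Let $Y\subseteq\Spec k[u,w]$ be the zero set of $r$ polynomials. Suppose that some polynomial that is monic at infinity vanishes on $Y$. Then there are a column $g\in k[u,w]^r$ with zero set $Y$ and a unimodular row $\rho\in A^r$ such that
\[ \rho\, g\in 1+t\,k[t,v]. \]
\end{lem}

\begin{proof}
Let $g_1,\dots,g_r$ define $Y$. After taking a power and rescaling, we have a polynomial $f\in(g_1,\dots,g_r)$, monic at infinity of degree $d$, such that $e=t^df$ lies in $1+t\,k[t,v]$. The $g_i$ generate the unit ideal of $A_e$. Let $g$ be the column with entries $g_1^{(r-1)!},g_2,\dots,g_r$. It has zero set $Y$, and by Theorem \ref{factorial} it is the first column of a matrix $\Gamma\in\GL_r(A_e)$.

The open sets $t\neq0$ and $e\neq0$ cover $\Spec k[t,v]$, and their intersection is $\Spec A_e$. The vector bundle with transition matrix $\Gamma$ is trivial by Theorem \ref{QS}. Hence
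\[ \Gamma=\Gamma_1\Gamma_2,\qquad \Gamma_1\in\GL_r(A),\quad \Gamma_2\in\GL_r(k[t,v]_e). \]
The column $g'=\Gamma_1^{-1}g$ is the first column of $\Gamma_2$. Its entries therefore lie in $A\cap k[t,v]_e=k[t,v]$. Since $e\equiv1$ modulo $t$, the column $g'(0,v)$ is unimodular over $k[v]$.

Choose a row $\mu\in k[v]^r$ with $\mu\,g'(0,v)=1$. This row is unimodular, and $\rho=\mu\,\Gamma_1^{-1}$ has the required properties.
\end{proof}

The row $\rho$ may have poles along $u=0$. The next lemma removes them, keeps the row unimodular, and changes it near $t=0$ only by a scalar factor and an arbitrarily small error.

\begin{lem}\label{approx}
Let $\rho\in A^r$ be unimodular and let $M\geq1$. There are a unimodular row $\lambda\in k[u,w]^r$ and a nonzero $q\in k(t)$ such that all the entries of $q^{-1}\lambda-\rho$ lie in $t^M\O_0[v]$.
\end{lem}

\begin{proof}
We substitute for $v$ a vector $\varphi$ that is close to $v$ near $t=0$ and close to $0$ near $t=\infty$. This introduces a pole at a third value of $t$. We arrange that $\varphi$ tends to infinity there in a direction independent of $v$.

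Write $\rho=\rho_0+\dots+\rho_D$, with $\rho_i(t,v)$ homogeneous of degree $i$ in $v$ and $\rho_D\neq0$. Choose $\tau\in k^*$ and $\gamma\in k^{N-1}$ with
\[ \rho_D(\tau,\gamma)\neq0 . \]
Choose $K$ such that only powers $t^j$ with $|j|\leq K$ occur in $\rho$. The row $\rho_0=\rho(t,0)$ is nonzero because $\rho$ is unimodular. So there is an integer $a$, with $|a|\leq K$, such that $t^a\rho_0$ has entries in $k[u]$ and does not vanish at $u=0$.

Fix an integer $P\geq\max\{2K+2,\,M+K\}$, and set
\[ z=\frac{t}{t-\tau}=\frac1{1-\tau u},\qquad
\varphi=(1-z^P)^P\,v+\big(z(z-1)\big)^{P^2}\gamma . \]
The function $z$ takes the values $0$, $1$, $\infty$ at $t=0$, $\infty$, $\tau$ respectively. Define
\[ q=t^az^{-2P^2D},\qquad \lambda=q\cdot\rho(t,\varphi). \]
The entries of $\lambda$ are polynomials in $w$ with coefficients in $k(u)$. We check that these coefficients are regular at every $u\in k$, and that $\lambda$ vanishes nowhere on $\Spec k[u,w]$.

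\begin{enumerate}
\item \emph{Points with $u\neq0$ and $u\neq1/\tau$.} Here $q$ is regular and nonzero, and $\varphi$ is regular. Since $\rho$ has no zero on $\Spec A$, the row $\lambda$ is regular and nonzero.

\item \emph{Points with $u=1/\tau$.} The function $z^{-1}$ vanishes here. The polynomial $(1-z^P)^P$ has degree $P^2$ in $z$, while $(z(z-1))^{P^2}$ is monic of degree $2P^2$. Hence $\psi=z^{-2P^2}\varphi$ is regular and takes the constant value $\gamma$. Now
\[ \lambda=t^a\sum_{i=0}^Dz^{-2P^2(D-i)}\rho_i(t,\psi). \]
So $\lambda$ is regular, with the constant value $\tau^a\rho_D(\tau,\gamma)\neq0$.

\item \emph{Points with $u=0$.} Here $z$ is a unit and $z-1\in u\,\O_\infty$. As $v=w/u$, the entries of $\varphi$ lie in $u^{P-1}\O_\infty[w]$. Thus the entries of $t^a(\rho(t,\varphi)-\rho_0)$ lie in $u^{P-1-2K}\O_\infty[w]$, which is contained in $u\,\O_\infty[w]$. So $\lambda$ is regular, and its value is the nonzero value of $t^a\rho_0$ at $u=0$.
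\end{enumerate}

Therefore $\lambda\in k[u,w]^r$, and $\lambda$ is unimodular by the Nullstellensatz.

Finally, $z\in t\,\O_0$, so the entries of $\varphi-v$ lie in $t^P\O_0[v]$. The entries of $q^{-1}\lambda-\rho=\rho(t,\varphi)-\rho(t,v)$ then lie in $t^{P-K}\O_0[v]\subseteq t^M\O_0[v]$.
\end{proof}

\begin{thm}\label{main}
Let $\Lambda\subseteq H\subseteq\PP^N$ be linear spaces of codimensions $2$ and $1$. If $X\neq\Lambda$ is a closed subset of $\PP^N$ with $X\cap H=\Lambda$, then
\[ \ara_h(X)=\ara(X)=\ara(X\setminus H). \]
\end{thm}

\begin{proof}
Use the coordinates above. Set $Y=X\setminus H$, which is nonempty, and $r=\ara(Y)$. By (\ref{easy}), it is enough to define $X$ by $r$ forms.

The form $x_1$ vanishes on $X\cap H$. Hence some form vanishing on $X$ is congruent to a power of $x_1$ modulo $x_0$. Its dehomogenization is monic at infinity and vanishes on $Y$. So Lemma \ref{patch} applies, and gives a column $g$ and a row $\rho$.

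Choose $M\geq1$ with $t^{M-1}g\in k[t,v]^r$, and take $\lambda$ and $q$ from Lemma \ref{approx}. The polynomial $p_1=\lambda\,g\in k[u,w]$ satisfies
\[ q^{-1}p_1=\rho\,g+(q^{-1}\lambda-\rho)\,g\ \in\ 1+t\,\O_0[v]. \]
Write $q$ as $t^{-d}$ times a unit of $\O_0$. By (\ref{monic}), $p_1$ is monic at infinity of degree $d$. Moreover $d>0$, because $p_1$ vanishes on $Y\neq\emptyset$.

By Theorem \ref{QS}, $\lambda$ is the first row of a matrix $\Phi\in\GL_r(k[u,w])$. The entries $p_1,\dots,p_r$ of $\Phi g$ have zero set $Y$. Choose an integer $n$ greater than all their degrees, and consider the forms
\[ F_1=x_0^d\,p_1,\qquad F_i=x_0^n\,p_i\quad(i=2,\dots,r). \]
Outside $H$ their common zero set is $Y$. On $H$, the forms $F_2,\dots,F_r$ vanish identically and $F_1$ is a nonzero multiple of $x_1^d$. Hence $\V_+(F_1,\dots,F_r)=Y\cup\Lambda=X$.
\end{proof}

\begin{os}
The hypothesis $X\cap H=\Lambda$ cannot be weakened to $\Lambda\subseteq X$. If $X\subseteq\PP^3$ is the union of $\Lambda$ and a line skew to it, then $\ara(X\setminus H)=2$. But $\ara_h(X)>2$, because $X$ is disconnected.
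\end{os}

By Theorem \ref{main}, every bound on the number of equations in affine space gives a bound on the number of forms. For example:

\begin{cor}\label{lci}
Let $X$ be as in Theorem \ref{main}. If $X\setminus H$ is locally a complete intersection of constant positive dimension, then $\ara_h(X)\leq N-1$.
\end{cor}

\begin{proof}
By \cite{Ly2}, such a subset of $\AA^N$ is the zero set of $N-1$ polynomials. For curves this is in \cite{Fe,Sz,Bo,MK}.
\end{proof}

\begin{cor}\label{curves}
Let $C\subseteq\PP^3$ be a curve and let $L$ be a line. Suppose that $C\setminus L$ is locally a complete intersection, and that some plane through $L$ meets $C$ only in points of $L$. Then $C\cup L$ is the intersection of two surfaces.
\end{cor}

\begin{proof}
This is clear if $C=L$. Otherwise apply Corollary \ref{lci} to $X=C\cup L$.
\end{proof}

The hypothesis of Corollary \ref{curves} restricts the embedding, but not the abstract curve.

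\begin{cor}\label{everycurve}
Let $C$ be a smooth connected projective curve of genus $g$, and let $n\geq2g+4$. There are an embedding $C\subseteq\PP^3$ of degree $n$ and a line $L$, meeting $C$ transversally at one point, such that $C\cup L$ is the intersection of two surfaces. The reduced curve $C\cup L$ is not arithmetically Cohen--Macaulay.
\end{cor}

\begin{proof}
Pick $O\in C$ and embed $C$ in $\PP^{n-g}$ by $|nO|$. Let $H'$ be the hyperplane that cuts out $nO$. The secant variety of $C$ is irreducible of dimension at most $3$, and it is not contained in $H'$. So it misses a general linear subspace of codimension $3$ in $H'$.

Projection from that subspace embeds $C$ in $\PP^3$, and maps $H'$ to a plane $H$ with $C\cap H=\{O\}$. Let $L\subseteq H$ be a line through $O$ other than the tangent line. Corollary \ref{curves} gives the first assertion. For the second, note that $h^0(\O_{C\cup L}(1))=n+2-g>4$.
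\end{proof}

\subsection{Attaching rational curves}

We now enlarge the curves obtained so far. The first lemma is a homogeneous variant of a linear algebra device that is familiar for monomial ideals; compare Schmitt and Vogel \cite{SV} and Barile \cite{Ba}. All defining forms are assumed to have positive degree.

\begin{lem}\label{union}
Let $Z=\V_+(F,G)$ and $W=\V_+(A_1,A_2)$ in $\PP^N$. If $F$ vanishes on $W$, then $Z\cup W$ is the zero set of two forms.
\end{lem}

\begin{proof}
After taking powers, we may assume that $\deg G$ divides $\deg A_1$ and $\deg A_2$. Let $l$ be a large multiple of $\deg G$. Then $F^l=A_1B_1+A_2B_2$ for some forms $B_1,B_2$, and
\[ j=\frac{2l\deg F-\deg A_1-\deg A_2}{\deg G} \]
is a positive integer. The polynomials
\[ Q_1=G^jA_1-F^lB_2,\qquad Q_2=G^jA_2+F^lB_1 \]
are homogeneous, and $A_1Q_2-A_2Q_1=F^{2l}$. Therefore
\[ \V_+(Q_1,Q_2)=\V_+(F,\,GA_1,\,GA_2)=Z\cup W. \qedhere \]
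\end{proof}

For a smooth rational curve that meets $Z$, the vanishing hypothesis can always be arranged. The proof is a Euclidean algorithm in which one is allowed to take powers.

\begin{lem}\label{euclid}
Let $Z\subseteq\PP^3$ be a curve that is the zero set of two forms, and let $C$ be a smooth rational curve meeting $Z$. Then $Z=\V_+(F,G)$ for some forms $F,G$ with $F$ vanishing on $C$.
\end{lem}

\begin{proof}
Suppose that no member of a pair of forms defining $Z$ vanishes on $C$. For such a pair $(F,G)$, write the divisor of $G|_C$ as $D_0+D_1$, with $D_0$ supported on $Z$ and $D_1$ disjoint from $Z$. Choose the pair so that $n=\deg D_1$ is as small as possible.

Fix $O\in C\cap Z$. Let $l$ be large and put $\LL=\O_C(l\deg F)$. We can choose $m\geq0$ so that $\LL(-D_0-mO)$ has degree $n-1$. Since $C\cong\PP^1$, the restriction map
\[ H^0\big(C,\LL(-D_0-mO)\big)\longrightarrow H^0\big(D_1,\LL|_{D_1}\big) \]
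is bijective; for $n=0$ both sides are zero. Let $\sigma$ be the section that agrees with $F^l$ on $D_1$, viewed as a section of $\LL$.

For $l$ large, $F^l$ vanishes on the scheme $D_0$. Then $F^l|_C-\sigma$ vanishes on $D_0+D_1$, so it equals $G|_C\cdot h$ for a section $h$ of $\O_C(l\deg F-\deg G)$. By Serre's vanishing theorem, for $l$ large $h$ is the restriction of a form $\tilde h$.

The form $F'=F^l-G\tilde h$ satisfies $\V_+(G,F')=Z$ and $F'|_C=\sigma$. By our assumption, $\sigma\neq0$. Hence $\sigma$ has at most $n-1$ zeros outside $Z$, counted with multiplicity. The pair $(G,F')$ contradicts the minimality of $n$.
\end{proof}

\begin{thm}\label{attach}
Let $X=Z\cup C_1\cup\dots\cup C_s$ be a connected curve in $\PP^3$. Suppose that each of the curves $Z,C_1,\dots,C_s$ is the intersection of two surfaces, and that the $C_i$ are smooth rational curves. Then $X$ is the intersection of two surfaces.

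In particular, this holds if $Z$ is a curve $C\cup L$ as in Corollary \ref{curves} and the $C_i$ are lines, smooth conics or twisted cubics.
\end{thm}

\begin{proof}
Since $X$ is connected, we can order the $C_i$ so that each meets $Z\cup C_1\cup\dots\cup C_{i-1}$. Attach them one at a time, using Lemma \ref{euclid} and then Lemma \ref{union}.

For the last assertion, lines and conics are complete intersections. In suitable coordinates $a,b,c,d$, a twisted cubic is the zero set of $ac-b^2$ and $ad^2-2bcd+c^3$.
\end{proof}

In the proof of Theorem \ref{main}, the hyperplane $H$ provides polynomial coordinates $v$ in which the substitution of Lemma \ref{approx} can be made. We do not know how to do without it, even for curves.

\begin{qs}
Let $C\subseteq\PP^3_\CC$ be a smooth connected curve, and let $L$ be a line meeting $C$. Is $C\cup L$ the zero set of two forms?
\end{qs}

\end{document}
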